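\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Fundamental Groups of Calabi--Yau Manifolds of Dimension $1$ Modulo $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}

\begin{document}

\begin{abstract}
We study the problem of which finite groups are fundamental groups of strict Calabi--Yau manifolds. In every dimension congruent to $1$ modulo $4$, we prove that the fundamental group has a normal Sylow $2$-subgroup. In particular it is solvable, so Serre's realization theorem has no Calabi--Yau analogue in these dimensions. The congruence matters: the dicyclic group of order $12$ occurs in dimension $n$ if and only if $n \equiv 3 \pmod 4$.
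\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Serre showed in~\cite{Serre} that every finite group is the fundamental group of a smooth projective variety, and his construction works in any dimension at least two. It is a natural problem to decide how much of this survives for strict Calabi--Yau manifolds. By these we mean the quotients $X/G$, where $X$ is a simply connected smooth complex projective variety of dimension $n \ge 3$ with $K_X$ trivial and $H^i(X,\cO)=0$ for $0<i<n$, and $G$ is a finite group acting freely. Equivalently, they are the compact K\"ahler manifolds with a metric of restricted holonomy $SU(n)$; see~\cite{Beauville83}. When $n$ is even, $|G|$ divides $\chi(X,\cO)=2$ and there is nothing more to ask about the group. When $n$ is odd, this Euler characteristic vanishes and gives no information; see~\cite[\S2.1]{Davies}, and~\cite[\S13]{GGK} for the singular case. Work in odd dimensions has concentrated on examples. Beauville realized the quaternion group in~\cite{Beauville99}, Borisov and Hua found nonabelian groups of order $64$ in~\cite{BH}, Braun, Candelas and Davies realized $\Z/3\rtimes\Z/4$ in~\cite{BCD}, and Braun realized three nonabelian groups of order $24$ in~\cite{Braun24}, all on threefolds. Free actions have also been classified within particular families of threefolds, as in~\cite{Hua} and~\cite{BraunCICY}. We know of no result in the literature that excludes a specific group in any odd dimension, or that decides in any odd dimension whether nonsolvable groups occur. We answer the latter question for half of the odd dimensions.

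\begin{thm}\label{main}
The fundamental group of a strict Calabi--Yau manifold of dimension $n \equiv 1 \pmod 4$ has a normal Sylow $2$-subgroup. In particular, it is solvable.
\end{thm}

Thus no nonabelian simple group acts freely on a Calabi--Yau fivefold of this kind, and neither does $S_3$. The proof is algebraic, and applies as well to singular varieties and in positive characteristic; the general statement is Theorem~\ref{general}. The dependence on $n$ modulo $4$ is real, as we show by solving the realization problem completely for one group.

\begin{thm}\label{dicyclic}
The dicyclic group $\Z/3\rtimes\Z/4$ of order $12$ is the fundamental group of a strict Calabi--Yau manifold of dimension $n$ if and only if $n\equiv 3 \pmod 4$.
\end{thm}

The existence statement for $n=3$ is the example of~\cite{BCD}, and our construction extends theirs. Theorem~\ref{main} is a coherent analogue of Milnor's theorem~\cite{Milnor} that a dihedral group of order twice an odd prime cannot act freely on a sphere. Lee explained that theorem in~\cite{Lee} by means of semicharacteristics, and Davis studied the corresponding obstruction for rational homology spheres in~\cite{Davis}. In place of the topological semicharacteristic we use the holomorphic one, which goes back to the work of Mumford~\cite{Mumford} and Atiyah~\cite{Atiyah} on theta characteristics and of Kempf~\cite{Kempf} in higher dimensions. On complex manifolds it is the mod $2$ index of the Dirac operator. Our main step generalizes Mumford's parity for line bundles on an unramified double cover of a curve. It produces a quadratic form on $K_0$ modulo $2$, and a congruence for binomial coefficients then shows that this form cannot distinguish a line bundle of odd order from the trivial one.

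We do not solve the whole realization problem. We exclude no group in dimensions $n\equiv 3\pmod 4$, which include the case of threefolds, and we do not know which groups with a normal Sylow $2$-subgroup occur when $n \equiv 1 \pmod 4$.

\section{Background and Notation}

Let $k$ be an algebraically closed field of characteristic other than $2$. By a \emph{Calabi--Yau scheme} of dimension $n$ we mean a projective Cohen--Macaulay $k$-scheme $X$ of pure dimension $n$ such that
\[
\omega_X\simeq\cO_X,\qquad H^0(X,\cO)=k,\qquad H^i(X,\cO)=0\quad\text{for }0<i<n.
\]
Serre duality then gives $H^n(X,\cO)=k$. Over $\C$, this class contains the universal covers of strict Calabi--Yau manifolds. It also contains the connected finite \'etale covers of the singular Calabi--Yau varieties of~\cite{GKP}. A finite group acts \emph{freely} if no nontrivial element fixes a closed point, and then the quotient map is an \'etale torsor. We will prove the following.

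\begin{thm}\label{general}
Let $X$ be a Calabi--Yau scheme of dimension $n\equiv 1\pmod 4$, and let $G$ be a finite group of order invertible in $k$ that acts freely on $X$. Then $G$ has a normal Sylow $2$-subgroup.
\end{thm}

Theorem~\ref{main} follows at once. For solvability, note that the quotient of $G$ by its Sylow $2$-subgroup has odd order, and so is solvable by the Feit--Thompson theorem~\cite{FT}.

We first check that Calabi--Yau schemes of odd dimension are closed under free quotients. Let $X$ be one, and let $G$ act freely, with $|G|$ invertible in $k$. For a cyclic subgroup $C\subset G$, the pushforward of $\cO_X$ to $X/C$ is a sum of line bundles $L_\psi$ indexed by the characters of $C$. They satisfy $L_\psi\otimes L_{\psi'}\simeq L_{\psi\psi'}$, and $H^i(X/C,L_\psi)$ is the $\psi$-eigenspace of $H^i(X,\cO)$. The function $j\mapsto\chi(L_\psi^{\,j})$ is both polynomial and periodic, hence constant. It follows that
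\[
|C|\,\chi(X/C,\cO)=\sum_\psi\chi(L_\psi)=\chi(X,\cO)=0,
\]
and so $C$ fixes the line $H^n(X,\cO)$. Therefore $G$ acts trivially on $H^*(X,\cO)$. In particular,
\begin{equation}\label{acyclic}
H^*(X/C,L_\psi)=0\qquad\text{for }\psi\ne1.
\end{equation}
For any subgroup $H\subset G$, the quotient $X/H$ is projective and Cohen--Macaulay, and $H^*(X/H,\cO)=H^*(X,\cO)$. By duality $\omega_{X/H}$ has a nonzero section. Its pullback is a nonzero section of $\omega_X\simeq\cO_X$, and so vanishes nowhere. Hence $X/H$ is again a Calabi--Yau scheme.

We write $K_0(W)$ for the Grothendieck ring of vector bundles on a projective scheme $W$. We will need one fact about it: if $L$ is a line bundle and $L^r\simeq\cO$ with $r$ odd, then
\begin{equation}\label{congruence}
[L]\equiv[\cO]\pmod{2K_0(W)}.
\end{equation}
Indeed, if a line bundle $A$ is generated by $N$ sections, their Koszul complex gives $(1-[A]^{-1})^N=0$. Every line bundle is a ratio of two globally generated ones, so $y=[L]-1$ is nilpotent. Choose $j$ with $2^j\equiv1\pmod r$ and so large that $y^{2^j}=0$. The binomial coefficients $\binom{2^j}{i}$ are even for $0<i<2^j$, and therefore
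\[
[L]=[L]^{2^j}=(1+y)^{2^j}\equiv1+y^{2^j}=1\pmod 2.
\]

Finally, an \emph{orthogonal bundle} is a vector bundle with a nondegenerate symmetric bilinear form, and $\ext^i$ denotes the dimension of $\Ext^i$.

\section{Semicharacteristics}

Let $Y$ be a Calabi--Yau scheme of dimension $n=2m+1$ with $m$ even, and fix an identification $\int\colon H^n(Y,\cO)\to k$. The semicharacteristic of an orthogonal bundle $E$ on $Y$ is
\[
\sigma(E)=\sum_{i\text{ even}}h^i(Y,E)\ \in\Z/2.
\]
We claim that if $\cE$ is an orthogonal bundle on $Y\times\A^1$, then $\sigma(\cE_a)$ does not depend on $a\in k$. Invariance of this kind is due to Mumford, Atiyah and Kempf in the papers cited above. Since we allow singularities, we include a proof, by the linking form argument familiar from~\cite{LMP}.

Let $R$ be the local ring of $\A^1$ at $a$, with uniformizer $t$ and fraction field $K$, and restrict $\cE$ to $Y\times\Spec R$. Put $M^i=H^i(\cE)$, let $T^i\subset M^i$ be the torsion submodule, and let $\nu_i$ be the number of cyclic summands of $T^i$. The long exact sequence for multiplication by $t$ gives
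\[
h^i(\cE_a)=\rank M^i+\nu_i+\nu_{i+1}.
\]
Summing over even $i$, we obtain
\begin{equation}\label{jump}
\sigma(\cE_a)=\sum_{i\text{ even}}\rank M^i+\sum_i\nu_i\ \in \Z/2.
\end{equation}
The ranks are the dimensions of the cohomology groups on the generic fibre, and do not depend on $a$. It therefore suffices to show that $\sum\nu_i$ is even.

The form on $\cE$, the cup product and $\int$ define a map of perfect complexes
\[
R\Gamma(\cE)\to R\Hom_R(R\Gamma(\cE),R)[-n].
\]
It is a quasi-isomorphism modulo $t$ by Serre duality, hence a quasi-isomorphism by Nakayama's lemma. Tensoring with the injective module $K/R$ gives isomorphisms
\begin{equation}\label{duality}
H^j(\cE\otimes K/R)\xrightarrow{\ \sim\ }\Hom_R(M^{n-j},K/R),\qquad x\mapsto\Big(y\mapsto\int x\cup y\Big).
\end{equation}
The connecting map $\delta\colon H^j(\cE\otimes K/R)\to M^{j+1}$ has image $T^{j+1}$, and its kernel is the maximal divisible submodule of its source. Dividing both sides of~\eqref{duality} by their maximal divisible submodules, we get a perfect pairing
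\[
\ell\colon T^{j+1}\times T^{n-j}\to K/R,\qquad \ell(\delta x,y)=\int x\cup y.
\]
Thus $\nu_i=\nu_{n+1-i}$, and $\sum\nu_i$ has the same parity as $\nu_{m+1}$.

Now take $x,y\in H^m(\cE\otimes K/R)$, and lift them to \v Cech cochains $\xi,\eta$ with values in $\cE\otimes K$. The cochains $d\xi$ and $d\eta$ take values in $\cE$ and represent $\delta x$ and $\delta y$. Reducing the identity $d(\xi\cup\eta)=d\xi\cup\eta+(-1)^m\xi\cup d\eta$ modulo $R$ gives
\[
\delta x\cup y+(-1)^m\,x\cup\delta y=0\quad\text{in }H^n(\cO\otimes K/R).
\]
The form on $\cE$ is symmetric and $m(m+1)$ is even, so $\delta x\cup y=y\cup\delta x$. As $m$ is even, we conclude that
\[
\ell(\delta y,\delta x)+\ell(\delta x,\delta y)=0.
\]
This is the only place where we use $n\equiv1\pmod4$ rather than just that $n$ is odd. Since $2$ is invertible, $\ell$ is a perfect alternating form on $T^{m+1}$. A module of finite length with such a form has an even number of cyclic summands: an element of maximal order and a suitable partner span an orthogonal summand $(R/t^e)^2$, and one continues with its complement. So $\nu_{m+1}$ is even, and the claim follows from~\eqref{jump}.

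We next pass to double covers. Let $W$ be a Calabi--Yau scheme of dimension $n\equiv1\pmod4$ with a free involution $\iota$, and let $f\colon W\to Y$ be the quotient map. By the previous section, $Y$ is also a Calabi--Yau scheme. For a vector bundle $F$ on $W$, put
\[
E(F)=f_*\mathcal{H}om(\iota^*F,F).
\]
A local section $\varphi\colon\iota^*F\to F$ pulls back to $\iota^*\varphi\colon F\to\iota^*F$, and we set
\[
b(\varphi,\varphi')=\tr(\varphi\circ\iota^*\varphi')+\tr(\varphi'\circ\iota^*\varphi).
\]
The involution exchanges the two terms, so $b$ is a symmetric form on $E(F)$ with values in $\cO_Y$. \'Etale locally on $Y$ the cover splits and $F$ is a pair of bundles $F_1,F_2$. There $b$ is the hyperbolic form on $\mathcal{H}om(F_2,F_1)\oplus\mathcal{H}om(F_1,F_2)$ given by the trace pairing. Hence $E(F)$ is an orthogonal bundle, and the construction works equally well for a bundle on $W\times\A^1$. Define
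\begin{equation}\label{q}
q(F)=\sigma(E(F))=\sum_{i\text{ even}}\ext^i(\iota^*F,F)\ \in\Z/2.
\end{equation}

Consider an exact sequence $0\to F'\to F\to F''\to0$ of vector bundles. Multiplying its extension class by the coordinate on $\A^1$ gives a bundle on $W\times\A^1$ with fibres $F$ at $1$ and $F'\oplus F''$ at $0$. By the invariance just proved,
\[
q(F)=q(F')+q(F'')+\sum_{i\text{ even}}\ext^i(\iota^*F',F'')+\sum_{i\text{ even}}\ext^i(\iota^*F'',F').
\]
Serre duality followed by pullback along $\iota$ gives
\begin{equation}\label{serre}
\ext^i(\iota^*F'',F')=\ext^{n-i}(F',\iota^*F'')=\ext^{n-i}(\iota^*F',F'').
\end{equation}
As $n$ is odd, the two sums above together account for all the groups $\Ext^i(\iota^*F',F'')$. Thus
\begin{equation}\label{quadratic}
q(F)=q(F')+q(F'')+\beta(F',F''),\qquad\beta(F',F'')=\chi(\iota^*F',F'')\bmod 2.
\end{equation}
The Euler characteristic is biadditive, so $\beta$ is a bilinear form on $K_0(W)$. By~\eqref{serre} it is symmetric, and $\beta(F,F)=0$ for every bundle $F$. For a symmetric form with values in $\Z/2$ the function $a\mapsto\beta(a,a)$ is additive, so it vanishes on all of $K_0(W)$.

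It remains to extend $q$ to virtual bundles. The rule
\[
(a,u)+(a',u')=(a+a',\,u+u'+\beta(a,a'))
\]
makes the set $K_0(W)\times\Z/2$ an abelian group. Equation~\eqref{quadratic} says that $F\mapsto([F],q(F))$ is additive on exact sequences, so this assignment extends to a homomorphism from $K_0(W)$. Its second component is a function $q\colon K_0(W)\to\Z/2$ with $q(a+a')=q(a)+q(a')+\beta(a,a')$. In particular,
\begin{equation}\label{modtwo}
q(a+2a')=q(a)+2q(a')+\beta(a',a')+2\beta(a,a')=q(a).
\end{equation}
So $q(F)$ depends only on the class of $F$ in $K_0(W)/2$.

\section{The Sylow Subgroup}

We now prove Theorem~\ref{general}, beginning with dihedral groups. Let $X$ be a Calabi--Yau scheme of dimension $n\equiv1\pmod4$. Suppose that
\[
D=\langle g,\tau\mid g^r=\tau^2=1,\ \tau g\tau=g^{-1}\rangle
\]
acts freely on $X$, where $r>1$ is odd and invertible in $k$. Put $C=\langle g\rangle$ and $W=X/C$. Then $W$ is a Calabi--Yau scheme, and $\tau$ induces a free involution $\iota$ of $W$.

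Let $\psi$ be a faithful character of $C$, and let $L=L_\psi$. Since $\tau$ inverts $g$, it carries $\psi$-eigenfunctions to $\psi^{-1}$-eigenfunctions, and so $\iota^*L\simeq L^{-1}$. Hence $\mathcal{H}om(\iota^*L,L)\simeq L_{\psi^2}$. This bundle has no cohomology by~\eqref{acyclic}, because $\psi^2\ne1$. On the other hand, the only even cohomology of $\cO_W$ is $H^0(W,\cO)=k$. From~\eqref{q} we find
\[
q(L)=0,\qquad q(\cO_W)=1.
\]
But $L$ has odd order, so $q(L)=q(\cO_W)$ by~\eqref{congruence} and~\eqref{modtwo}. This contradiction shows that $D$ cannot act freely.

Now let $G$ be as in Theorem~\ref{general}, and let $P$ be its largest normal $2$-subgroup. The group $\overline G=G/P$ has no nontrivial normal $2$-subgroup, and it acts freely on the Calabi--Yau scheme $X/P$. Suppose that $P$ is not a Sylow subgroup, so that $\overline G$ contains an involution $\tau$. The Baer--Suzuki theorem says that an element of a finite group lies in a normal $2$-subgroup if and only if it generates a $2$-group together with each one of its conjugates; see~\cite[Theorems 2.12 and 2.13]{Isaacs}. So $\tau$ has a conjugate $\tau'$ for which the order of $\tau\tau'$ is not a power of $2$. Some power $g$ of $\tau\tau'$ then has odd order $r>1$, and $\tau$ inverts $g$. The dihedral group $\langle g,\tau\rangle$ acts freely on $X/P$, which we have just seen to be impossible. This proves Theorem~\ref{general}, and with it Theorem~\ref{main}.

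Large groups do occur in these dimensions, as a standard construction shows. Let $p\equiv3\pmod4$ be prime, let $G=(\Z/p)^e$ with $p^e>3$, and put $c=p^{e-1}$. In the projectivized regular representation, with eigencoordinates $x_\psi$, consider the equations
\[
\sum_\psi a_\psi^{\,j}x_\psi^{\,p}=0,\qquad 0\le j<c,
\]
where the $a_\psi\in\C$ are distinct. By the Vandermonde determinant, every nonzero solution has more than $c$ nonzero coordinates. The complete intersection is therefore smooth, and it misses the eigenspaces of the nontrivial elements of $G$, which have dimension $c$. Its quotient by $G$ is a strict Calabi--Yau manifold of dimension $p^{e-1}(p-1)-1\equiv1\pmod4$.

\section{$\Z/3\rtimes\Z/4$}

Let $G$ be the dicyclic group of order $12$. Its Sylow $2$-subgroup is not normal, so by Theorem~\ref{main} it does not occur in dimensions $n\equiv1\pmod4$. It does not occur in even dimensions either, since $|G|>2$. To prove Theorem~\ref{dicyclic}, we must construct an example of dimension $4d-1$ for every $d\ge1$.

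Put $\zeta=e^{\pi i/3}$ and $\Lambda=\Z[\zeta]$, and let $U$ be the group of sixth roots of unity. The convex hull of $U$ is a hexagon with lattice points $U\cup\{0\}$. It is the anticanonical polytope of the toric del Pezzo surface $S$ of degree six. Let $M=\Lambda^{2d}$, and let $\Delta\subset M\otimes\mathbb R$ be the product of $2d$ hexagons. The associated toric variety $Z=S^{2d}$ is a Fano manifold of dimension $4d$, and $H^0(Z,-K_Z)$ has as a basis the monomials $x^v$ with $v\in\Delta\cap M$. Group the coordinates of $M$ into $d$ pairs, and act on every pair by
\[
\rho(a,b)=(\zeta a,\zeta^{-1}b),\qquad\tau(a,b)=(-b,a).
\]
We have $\tau^2=\rho^3=-1$ and $\tau\rho\tau^{-1}=\rho^{-1}$, so $\rho$ and $\tau$ generate $G$. Its twelve elements are
\begin{equation}\label{elements}
\rho^j(a,b)=(\zeta^ja,\zeta^{-j}b),\qquad\rho^j\tau(a,b)=(-\zeta^jb,\zeta^{-j}a),\qquad j\in\Z/6.
\end{equation}
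The group preserves $\Delta$, and so acts on $Z$. Let $V\subset H^0(Z,-K_Z)$ be the span of the orbit sums $s_v=\sum_{w\in Gv}x^w$ for $v\in\Delta\cap M$, and let $X$ be the divisor of a general element of $V$. It is stable under $G$.

No nontrivial $g\in G$ fixes a nonzero vector of $M\otimes\mathbb R$. This is clear for the powers of $\rho$, and the other elements square to $-1$. So $g$ preserves no proper face of $\Delta$, since it would fix the barycenter of that face. The fixed points of $g$ on $Z$ therefore lie in the open torus. They are finite in number, because $g-1$ is injective on $M$. The section $s_0=1$ vanishes nowhere on the torus, so $X$ avoids all these points, and $G$ acts freely on $X$.

In the appendix we show that the base locus of $V$ is finite, and that at each base point some element of $V$ has nonzero differential. A general element then has nonzero differential at all the base points, and Bertini's theorem takes care of the remaining points. Thus $X$ is smooth. It is an ample divisor in a simply connected variety of dimension at least four, so it is simply connected by the Lefschetz theorem. Its canonical bundle is trivial by adjunction. The sequence $0\to\omega_Z\to\cO_Z\to\cO_X\to0$ shows that $H^i(X,\cO)=0$ for $0<i<4d-1$. Hence $X/G$ is a strict Calabi--Yau manifold of dimension $4d-1$ with fundamental group $G$, which completes the proof of Theorem~\ref{dicyclic}.

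It remains open whether every finite group occurs for a strict Calabi--Yau manifold of some dimension $n\equiv3\pmod4$. An obstruction for threefolds would have to use more than the hypotheses of Theorem~\ref{general}. Indeed, Cooper and Long show in~\cite{CL} that every finite group acts freely on a rational homology $3$-sphere. The projective Stanley--Reisner scheme of an invariant triangulation is then a reducible Calabi--Yau scheme over $\C$, by~\cite[II.4 and II.5]{Stanley}, and the group acts freely on it.

\section{Appendix: The Base Locus of $V$}

We keep the notation of section $5$. The torus orbits $O_\Theta\subset Z$ correspond to the faces $\Theta$ of $\Delta$, and the restriction of $s_v$ to $O_\Theta$ is the sum of the monomials $x^w$ with $w\in Gv\cap\Theta$. So there are no base points on $O_\Theta$ provided that
\begin{equation}\label{alone}
Gv\cap\Theta=\{v\}\quad\text{for some lattice point }v\in\Theta.
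\end{equation}
For $\Theta=\Delta$ we take $v=0$. Any other face is a product of $2d$ factors, each of which is a vertex $\{u\}$, an edge $[u,\zeta u]$, or the whole hexagon. Call a factor \emph{proper} in the first two cases, and call $u$ its initial vertex.

Suppose first that both factors in some pair are proper, with initial vertices $u$ and $u'$. For a lattice point $(a,b)$ of the product of these two factors, $ab$ lies in $uu'\{1,\zeta,\zeta^2\}$, and $ab=uu'$ only for $(a,b)=(u,u')$. Choose $v\in\Theta$ to equal $(u,u')$ in this pair. By~\eqref{elements}, each $\rho^j\tau$ changes the sign of $ab$, and so moves $v$ out of $\Theta$. Each $\rho^j$ preserves $ab$, and so keeps $v$ in $\Theta$ only if it fixes $(u,u')$, that is, only if $j=0$. Hence~\eqref{alone} holds.

Suppose next that no pair has two proper factors. Choose $v$ to be a vertex in each proper factor and $0$ elsewhere. Each $\rho^j\tau$ puts a zero coordinate into a proper factor, and so moves $v$ out of $\Theta$. If some factor is a vertex, then $\rho^jv\in\Theta$ forces $j=0$. In an edge factor, one choice of endpoint stays on the edge only for $j\in\{0,1\}$, and the other only for $j\in\{0,-1\}$. If two factors are edges, we make opposite choices in them, and again $j=0$ is forced. Hence~\eqref{alone} holds unless exactly one factor is proper and that factor is an edge.

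In the remaining case, after reordering the pairs and applying an element of $G$, we may assume that the first factor is the edge $[1,\zeta]$. A point of $O_\Theta$ then consists of the value $t\in\C^\times$ of $x^{(\zeta-1,0,\dots,0)}$ and of homomorphisms $z_l\colon\Lambda\to\C^\times$ for $2\le l\le2d$. We trivialize $-K_Z$ along $O_\Theta$ by the monomial $x^{(1,0,\dots,0)}$. For $v=(1,0,\dots,0)$, the section $s_v$ restricts to $1+t$. So every base point on $O_\Theta$ has $t=-1$, and this section has nonzero differential there.

Now let $v$ have first coordinate $1$, $l$-th coordinate $u\in U$ for some $l\ge3$, and all other coordinates zero. By~\eqref{elements}, $s_v$ restricts to
\[
z_l(u)+t\,z_l(\zeta^{\epsilon}u),
\]
where $\epsilon=1$ for odd $l$ and $\epsilon=-1$ for even $l$. At a base point, $z_l$ is therefore constant on $U$. As $\zeta=1+\zeta^2$, this constant equals its own square, and so $z_l$ is trivial.

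Finally, for $v=(1,u,0,\dots,0)$ with $u\in U$, the section $s_v$ restricts to
\[
z_2(u)+z_2(-u)+t\big(z_2(\zeta^{-1}u)+z_2(-\zeta^{-1}u)\big).
\]
At a base point, $z_2(u)+z_2(u)^{-1}$ is therefore independent of $u$. Writing $c=z_2(1)$, we get $z_2(u)=c^{\pm1}$ for every $u\in U$. The relation $z_2(\zeta)=z_2(1)\,z_2(\zeta^2)$ then gives $c^3=1$, which leaves finitely many possibilities for $z_2$. So $O_\Theta$ contains only finitely many base points, as required.

\end{document}
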